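\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\Cb}{\overline{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{Secrecy Capacity of Large IRS-aided MIMO Channels with Statistical CSI: General Converse and Covariance Modulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The random matrix formulas for the secrecy of multiple-input multiple-output (MIMO) links aided by an intelligent reflecting surface (IRS) describe one scheme, Gaussian signalling with artificial noise (AN). This paper determines the best performance of all codes, to first order in the number $M$ of transmit antennas, when the transmitter knows only the channel statistics. No ordering of the two receivers is assumed. The result covers double-scattering channels with arbitrary correlation and single-hop channels with commuting transmit correlations. At every outage level, the secrecy capacity per antenna converges to the largest Jensen gap of a matrix-valued deterministic equivalent. It is attained by covariance modulation, which carries the message in the eigenvectors of a temporal covariance. For single-hop channels with different transmit correlations, commuting or not, we obtain explicit consequences. Gaussian signalling with AN fails once the eavesdropper has a constant multiple of the $N_B$ antennas of the legitimate receiver. The true threshold has order $\sqrt{MN_B}$, however strong her signal is. Well below this threshold, the high-power capacity per receive antenna is the logarithm of a Kantorovich-type constant.
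\end{abstract}

\section{Introduction}

An intelligent reflecting surface (IRS) lets the designer shape the propagation channel, and physical layer security is one of its most studied uses. The cascaded channel through the surface is hard to track, and a passive eavesdropper does not report hers. The transmitter therefore often has only statistical channel state information (CSI). The basic question is how much secret information it can send.

Zhang and Song~\cite{zs} studied this question for two IRS-aided multiple-input multiple-output (MIMO) models. From deterministic equivalents and a joint central limit theorem, they obtained the ergodic secrecy rate (ESR) and the secrecy outage probability (SOP) of Gaussian signalling with artificial noise (AN). Such formulas are limits of the channel only if no other code does better. In this paper we prove a converse for all codes and match it with a new scheme. We find that the Gaussian formulas can fall short by an amount linear in the number of antennas. We first review what is known about converses and about signal design.

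\subsection{Characterization of the Secrecy Capacity}

Gaussian inputs are optimal when both channels are known~\cite{kw,oh}. With statistical CSI, the Csisz\'ar--K\"orner formula~\cite{ck} leaves an optimization over an input and an auxiliary variable. Lin and Lin~\cite{ll} solved it for i.i.d. Rayleigh fading when the legitimate receiver has at least the eavesdropper's number of antennas and gain per antenna. Stochastic orders were used in~\cite{lj}. Leroy \emph{et al.}~\cite{leroy} recently proved Gaussian optimality under less-noisy orders and showed that these hypotheses cannot simply be dropped.

Quasi-static fading adds a second difficulty, because one code must serve a continuum of channel pairs. This is a compound wiretap channel. Its capacity is known in degraded and other special cases~\cite{liang,sl}, and structured codes can outperform Gaussian ones~\cite{khisti}. We know of no earlier tight converse for the models of~\cite{zs} when the receivers are not ordered.

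\subsection{Signal Design for Secure Communications}

Designs based on statistical CSI usually optimize the covariance of a Gaussian signal~\cite{girnyk,wu,zs}, possibly together with that of AN~\cite{gn}. Non-Gaussian inputs are known to help on some scalar fading channels~\cite{lyt}. Our scheme uses a Haar unitary matrix acting on time as the information-bearing symbol. This recalls unitary space-time modulation~\cite{hm}, although our receivers know their channels. The contributions are as follows.

1) We show that the output entropies of an arbitrary symmetrized input are averages of Gaussian deterministic equivalents, with an error that does not grow with the block length (Theorem~\ref{th:cavity}).

2) We determine the outage and ergodic secrecy capacities to first order (Theorem~\ref{th:main}). The formula is an optimization over random covariances of arbitrary matrix size. We also give a single-letter upper bound, which yields the capacity for a class of non-degraded channels (Proposition~\ref{pr:single}).

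3) For single-hop channels with different transmit correlations, we find the order of the number of eavesdropper antennas that can be tolerated. We also find the high-power capacity in closed form well below that threshold (Theorem~\ref{th:law}).

The converse draws on the cavity scheme of~\cite{ass}, on pinning~\cite{mont}, and on the observation of Reeves and Pfister~\cite{rp} that a fresh random measurement is conditionally almost Gaussian. Here a measurement is a whole codeword, so a dimension-free version is needed. Ours is a quantitative relative of Freedman's theorem on rotatable sequences~\cite{freed}, and its proof is close in spirit to the Stein kernel bounds of~\cite{lnp,fm}. The view of a secrecy rate as a Jensen gap is familiar from discrete channels~\cite{ou}.

\textit{Paper Organization:} Section~\ref{sec:model} sets up the problem, and Section~\ref{sec:entropy} states the entropy formula. Section~\ref{sec:cap} determines the capacity, and Section~\ref{sec:law} treats the antenna threshold. Section~\ref{sec:con} concludes. The longer proofs are in the appendices.

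\textit{Notations:} Logarithms are natural. The norms $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ are the spectral (or Euclidean), Frobenius and trace norms. Rows of a signal matrix are treated as column vectors. The differential entropy $h$ is reduced by $\log(\pi e)$ per complex dimension, so $\CN(0,\Sigma)$ has entropy $\log\det\Sigma$. A \emph{standard} Gaussian array has i.i.d. $\CN(0,1)$ entries. A random array has \emph{noise floor} $\theta$ if it is the sum of $\sqrt\theta$ times a standard Gaussian array and an independent array. An integral without a differential is over $[0,1]$. The letter $c$ denotes constants that may change from line to line.

\section{System Model}
\label{sec:model}

\subsection{IRS-aided Wiretap Systems}

Alice has $M$ antennas, Bob has $N_B$, Eve has $N_E$, and the IRS has $L$ elements. Its diagonal phase matrix $\Theta$ is arbitrary and is fixed during a codeword. Over $n$ channel uses,
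\begin{equation}
\label{eq:model}
Y_k=H_kX+Z_k,\quad k=B,E,\qquad X\in\CC^{M\times n},\quad \E\|X\|_F^2\le nMP,
\end{equation}
where $Z_k$ is standard Gaussian. The receivers know the channel matrices. Alice knows only their law.

\subsection{Channel Model}

We use the two models of~\cite{zs}, normalized by the noise powers $\sigma_k^2$. Below, $R_k$, $T_{S,k}$, $R_S$ and $T$ are correlation matrices, and $G_k$, $G_k'$ and $G''$ are standard Gaussian. In both models the marginal law of $H_k$ is that of
\begin{equation}
\label{eq:H}
M^{-1/2}\widetilde R_k^{1/2}G_kT_k^{1/2},
\end{equation}
with $\widetilde R_k$ independent of $G_k$. The dependence between $H_B$ and $H_E$ will play no role.

\subsubsection{Line-of-sight link to the IRS (LBI)}
In this single-hop case, $H_k=(\sigma_k^2L)^{-1/2}R_k^{1/2}G_k'T_{S,k}^{1/2}\Theta H_0$ with $H_0$ deterministic. Thus $\widetilde R_k=R_k$ and $T_k=\frac{M}{L\sigma_k^2}H_0^H\Theta^HT_{S,k}\Theta H_0$.

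\subsubsection{Double scattering}
Here $H_k=M^{-1/2}D_kG''T^{1/2}$ with $D_k=(\sigma_k^2L)^{-1/2}R_k^{1/2}G_k'T_{S,k}^{1/2}\Theta R_S^{1/2}$. Thus $\widetilde R_k=D_kD_k^H$ and $T_B=T_E=T$.

\subsection{Problem Formulation}

A code of rate $R$ has a uniform message $W$ with $\lceil e^{nR}\rceil$ values, a stochastic encoder obeying~\eqref{eq:model}, and a decoder. For any pair $(W,X)$ and any fixed matrix $H$, put
\[
\hh_W(H)=\tfrac1n h(HX+Z\,|\,W),\qquad
\iota(H)=\tfrac1n I(W;HX+Z)=\hh_\emptyset(H)-\hh_W(H),
\]
where $\emptyset$ means no conditioning. The rate $R$ is \emph{$\epsilon$-achievable} if there are codes, with error probabilities $e_n(H_B)$, and numbers $\delta_n\to0$ such that
\[
\limsup_{n\to\infty}\Prob\big(e_n(H_B)>\delta_n\ \text{ or }\ n\,\iota(H_E)>\delta_n\big)\le\epsilon .
\]
The \emph{outage secrecy capacity} $C_\epsilon(P)$ is the supremum of these rates. We also consider the largest ESR over all coherence times, inputs and auxiliary variables,
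\[
C_{\rm erg}(P)=\sup_{n}\ \sup_{(W,X)}\ \E[\iota(H_B)-\iota(H_E)].
\]
Both quantities are defined at fixed $M$. We determine their growth as $M\to\infty$.

\subsection{Assumptions and Preliminary Results}

\textbf{Assumption 1.} $N_k/M\to\alpha_k\in(0,\infty)$.

\textbf{Assumption 2.} There are bounded Riemann integrable functions $t_B,t_E\ge0$ on $[0,1]$ and, for each $M$, a unitary $U$ such that
\[
\big\|U^HT_k^{1/2}U-\diag\big(\sqrt{t_k(l/M)}\big)_{l\le M}\big\|_F^2=o(M),\qquad k=B,E.
\]

\textbf{Assumption 3.} There are bounded nonincreasing functions $b_k\ge0$ on $(0,\infty)$, vanishing beyond $\alpha_k$, such that $\E\sum_{l}\big(\lambda_l(\widetilde R_k)^{1/2}-b_k(l/M)^{1/2}\big)^2=o(M)$. The eigenvalues $\lambda_l$ are in decreasing order and padded with zeros.

For double scattering, \textbf{A.1}--\textbf{A.3} hold when the dimension ratios converge and $T$, $R_k$ and $T_{S,k}^{1/2}\Theta R_S\Theta^HT_{S,k}^{1/2}$ have bounded norms and limiting spectral distributions. Under the assumptions of~\cite{zs}, every sequence of channels has such a subsequence. For the LBI model, \textbf{A.2} is a real restriction: it asks that $T_B$ and $T_E$ be asymptotically diagonal in a common basis. Section~\ref{sec:law} dispenses with it. From now on the input is written in the basis $U$.

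\begin{lemma}
\label{le:lip}
Let $\E\|X\|_F^2\le n\mathcal E$.
\begin{enumerate}
\item[(a)] $|\hh_W(H)-\hh_W(H')|\le2\sqrt{\mathcal E}\,\|H-H'\|_F$.
\item[(b)] $\hh_W(\diag(\sqrt{a_l})H)$ is concave in the vector $a\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $n\hh_W(H)=I(X;HX+Z|W)$. Part (b) is the concavity of mutual information in the gains of parallel Gaussian channels~\cite{pp}. By~\cite{pv}, the derivative of $\hh_W$ in the direction $\dot H$ is $2\operatorname{Re}\Tr\dot H^HHE$. Here $E=\frac1n\E(X-\hat X)(X-\hat X)^H$, and $\hat X$ is the conditional mean given $W$ and the output. Estimating $HX$ by the output gives $HEH^H\preceq I$. Hence $\|HE\|_F^2\le\Tr E\le\mathcal E$, which proves (a).
\end{proof}

A \emph{covariance profile of size $n$} is an integrable map $Q$ from $[0,1]$ to the positive semidefinite $n\times n$ matrices. The value $Q(l/M)$ is the temporal covariance of the $l$th row of the input. Put $g_k(e)=\int_0^\infty\log(1+b_k(y)e)\,dy$. For $\Gamma\succeq0$ and $S=g_k'(\Gamma)$, define
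\begin{align}
\Psi_k(Q,\Gamma)&=\int\log\det(I+t_kQS)+\Tr\big[g_k(\Gamma)-\Gamma S\big],&
\Phi_k(Q,\Gamma)&=\int t_kQ(I+t_kSQ)^{-1},\notag\\
F_k(Q)&=\inf_{\Gamma\succeq0}\Psi_k(Q,\Gamma),& f&=F_B-F_E. \label{eq:F}
\end{align}
For $n=1$, $F_k$ is the usual deterministic equivalent of the mutual information per transmit antenna~\cite{hachem,zs}. Matrix-valued equations of this type appear in~\cite{far}. We drop the index $k$ in the next lemma, which is proved in Appendix~\ref{ap:F}.

\begin{lemma}
\label{le:F}
\begin{enumerate}
\item[(a)] The equation $\Gamma=\Phi(Q,\Gamma)$ has a solution, and every solution attains the infimum in~\eqref{eq:F}. The function $F$ is additive over direct sums, and $0\le F(Q)\le\Tr g(\int tQ)$.
\item[(b)] For $\Gamma\succeq0$, put $\Sigma_y=I+b(y)\Gamma$ and $\Delta_y=\Sigma_y^{-1/2}(I+b(y)\Phi(Q,\Gamma))\Sigma_y^{-1/2}$. Then
\[
\Psi(Q,\Gamma)-F(Q)\le\int_0^\infty\Big[2n+b(y)\Tr\Big(\Gamma+\int tQ\Big)\Big]^{1/2}\|\Delta_y-I\|_F\,dy .
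\]
\item[(c)] Let $p=\frac1n\int\Tr Q$. Replacing $Q$ by $Q'$, $b$ by $b'$, or $t$ by $t'$ changes $F/n$ by at most
\[
\|t\|_\infty\|b\|_1\,\frac1n\int\|Q-Q'\|_*,\qquad p\|t\|_\infty\|b-b'\|_1,\qquad \big(p\|b\|_1\|t-t'\|_1\big)^{1/2},
\]
respectively.
\end{enumerate}
\end{lemma}

\section{Asymptotic Entropy of Arbitrary Inputs}
\label{sec:entropy}

We first treat \emph{step channels}. Fix integers $J,J'$ and numbers $t_{k,j},b_{k,i}\ge0$ for $j\le J$ and $i\le J'$. Let $M=Jm$. The matrix $H_k$ consists of $J'\times J$ blocks of size $m\times m$, and its entries are independent, with law $\CN(0,b_{k,i}t_{k,j}/M)$ in block $(i,j)$. We identify tuples indexed by $i$ or $j$ with step functions on intervals of length $1/J$. This defines $F_k$ and $f$.

The rows of $X$ fall into $J$ classes, and $x_{l,j}\in\CC^n$ denotes row $l$ of class $j$. We call $(W,X)$ \emph{$\theta$-regular} if, conditionally on $W$, the input has noise floor $\theta$ and its law is invariant under the group $\mathrm U(m)^J$ of rotations within the classes.

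\begin{theorem}
\label{th:cavity}
(Entropy formula) Fix a pair of step profiles and $P,\theta,\eta>0$. For all $m\ge m_0$ and $n\ge n_0(m)$, there is a randomized observation $\cO$ of $X$, which includes an index $l$ independent of $(W,X)$, with the following property. For every $\theta$-regular pair with $\E\|X\|_F^2\le nMP$,
\[
\Big|\E\hh_W(H_B)-\E\hh_W(H_E)-\frac Mn\,\E f(K^W)\Big|\le\eta M,\qquad
K^W_j=\E\big[x_{l,j}x_{l,j}^H\,\big|\,\cO,W\big].
\]
The channel from $X$ to $\cO$, and the numbers $m_0$ and $n_0$, do not depend on the law of $(W,X)$.
\end{theorem}
\begin{proof}
See Appendix~\ref{ap:cavity}.
\end{proof}

\begin{remark}
The same random covariance serves Bob and Eve, which is why no ordering of the channels is needed. The same observation serves with and without $W$, so $\E[K^W|\cO]=K^\emptyset$. These two facts give the converse.
\end{remark}

To compare a general channel with a step channel, put $m=\lceil M/J\rceil$ and assign input row $l$ to class $\lceil Jl/M\rceil$. Complete each class to $m$ rows with dummy rows, which the true channel ignores.

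\begin{lemma}
\label{le:step}
Assume \textbf{A.1}--\textbf{A.3} and let $\eta>0$. For every sufficiently large $J$ there are step channels $H_k^J$ with the following properties. Their profiles are bounded by the suprema of $t_k$ and $b_k$, and lie within $\eta$ of them in $L^1$. For all large $M$, uniformly in $n$ and in $(W,X)$ with $\E\|X\|_F^2\le2nMP$,
\[
\E\big|\hh_W(H_k)-\E\hh_W(H_k^J)\big|\le\eta M .
\]
\end{lemma}
\begin{proof}
Approximate $\sqrt{t_k}$ and $\sqrt{b_k}$ within $\delta$ in $L^2$ by step functions. Since $\hh_W(H)$ depends only on $H^HH$, we may take $\widetilde R_k$ diagonal and pad with zero rows. Build $H_k$ and $H_k^J$ from the same Gaussian matrix $G$. The identity $\E\|AGA'\|_F^2=\|A\|_F^2\|A'\|_F^2$ gives $\E\|H_k-H_k^J\|_F^2\le c\delta^2M+o(M)$. By Lemma~\ref{le:lip}(a), the two entropies differ by at most $c\delta M+o(M)$ in mean. The same lemma makes $\hh_W(H_k^J)$ an $O(1)$-Lipschitz function of $G$, so its variance is $O(1)$ by the Gaussian Poincar\'e inequality. Take $\delta$ small.
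\end{proof}

Call a profile \emph{simple} if it is positive definite and constant on each of finitely many intervals of equal length. For such a profile put
\[
\mathbf Q=\diag(Q(l/M))_{l\le M},\qquad
\cI(H,Q)=\log\det\big(I+(H\otimes I_n)\mathbf Q(H\otimes I_n)^H\big).
\]

\begin{corollary}
\label{co:gauss}
Under \textbf{A.1}--\textbf{A.3}, $\cI(H_k,Q)/M\to F_k(Q)$ in $L^1$ for every simple $Q$.
\end{corollary}
\begin{proof}
Choose $J$ so that $Q$ is constant on the classes, and set the other receiver's gains to zero. Let $X$ have independent rows with laws $\CN(0,I_{n'}\otimes Q_j)$. Then $\hh_\emptyset=\cI/n$ and $K^\emptyset=I_{n'}\otimes Q$. Apply Theorem~\ref{th:cavity} with $n'$ large, and then Lemmas~\ref{le:F} and~\ref{le:step}.
\end{proof}

\section{Ergodic and Outage Secrecy Capacity}
\label{sec:cap}

Let $Q$ range over random covariance profiles of all sizes $n$, and define
\begin{equation}
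\label{eq:C}
\Cb(P)=\sup\Big\{\frac1n\big[f(\E Q)-\E f(Q)\big]\ :\ \frac1n\,\E\int\Tr Q\le P\Big\}.
\end{equation}

\begin{theorem}
\label{th:main}
(Secrecy capacity) Under \textbf{A.1}--\textbf{A.3}, for every $P>0$ and every $\epsilon\in(0,1)$,
\[
\lim_{M\to\infty}\frac{C_\epsilon(P)}M=\lim_{M\to\infty}\frac{C_{\rm erg}(P)}M=\Cb(P).
\]
\end{theorem}

Thus the least SOP of all codes tends to zero at rates per antenna below $\Cb(P)$, and to one at rates above it.

We record some properties of~\eqref{eq:C}. The function $\Cb$ is nondecreasing, and $0\le\Cb(P)\le cP$ by Lemma~\ref{le:F}(a). Direct sums give the concavity inequality for rational weights, so $\Cb$ is concave and continuous. By Lemma~\ref{le:F}(c), the supremum is unchanged if $Q$ is required to be uniform on a finite list of simple profiles, with power strictly below $P$.

\begin{remark}
\label{re:AN}
Gaussian signalling with AN has rate $f(q)-f(q')$, where the scalar profiles $q'\le q$ are the AN power and the total power. This is a limiting case of~\eqref{eq:C}. Let $Q=q'+(q-q')/\delta$ with probability $\delta$, let $Q=q'$ otherwise, and send $\delta\to0$. The rare value contributes nothing because $F_k$ grows logarithmically.
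\end{remark}

\subsection{Converse}

Consider first step channels and any pair $(W,X)$ obeying~\eqref{eq:model}. Independent repetitions of the pair leave $\iota$ unchanged, so $n$ may be taken as large as we wish. Let $V$ be Haar distributed on $\mathrm U(m)^J$, let $Z'$ be standard Gaussian, and put $\widetilde X=VX+\sqrt\theta Z'$. The pair $(W,\widetilde X)$ is $\theta$-regular with power at most $P+\theta$. Write $\tilde\iota$ for its information function.

If the receiver is given $V$, the rotation has no effect on average, because $H_kV$ has the law of $H_k$. The noise $Z'$ raises each of $\hh_\emptyset(H)$ and $\hh_W(H)$ by an amount between $0$ and $\log\det(I+\theta HH^H)$. Withholding $V$ lowers $n\iota$ by at most $I(V;\widetilde X|X)$. Given $X$, the matrix $VX$ lies in a space of dimension at most $M^2$, so this information is at most $M^2\log(1+nMP/\theta)$. For $n$ large we conclude that
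\[
|\E\tilde\iota(H_k)-\E\iota(H_k)|\le c\theta M .
\]

Apply Theorem~\ref{th:cavity} to $\widetilde X$, with and without $W$:
\[
\E[\tilde\iota(H_B)-\tilde\iota(H_E)]\le\frac Mn\,\E\big[f(K^\emptyset)-f(K^W)\big]+2\eta M .
\]
Conditionally on $\cO$, the profile $K^W$ is random with mean $K^\emptyset$. The expected power of $K^\emptyset$ is at most $P+\theta$. By~\eqref{eq:C} and concavity, the right side is at most $M[\Cb(P+\theta)+2\eta]$.

For general channels, Lemma~\ref{le:step} replaces $H_k$ by a step channel. By Lemma~\ref{le:F}(c) this changes $\Cb$ by $O(\sqrt\eta)$. Since $\theta$ and $\eta$ are arbitrary, there is a sequence $\eta_M\to0$ such that, for all $n$ and all $(W,X)$,
\[
\E[\iota(H_B)-\iota(H_E)]\le M[\Cb(P)+\eta_M],\qquad \E|\iota(H_k)-\E\iota(H_k)|\le\eta_MM .
\]
The first bound is the ergodic converse. Together they give
\[
\Prob\big(\iota(H_B)-\iota(H_E)>M[\Cb(P)+\eta_M+\sqrt{\eta_M}]\big)\le2\sqrt{\eta_M}.
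\]
Outside the outage event, Fano's inequality gives $\iota(H_B)-\iota(H_E)\ge(1-\delta_n)R-(\log2+\delta_n)/n$. Hence $C_\epsilon(P)\le M[\Cb(P)+\eta_M+\sqrt{\eta_M}]$ as soon as $2\sqrt{\eta_M}<1-\epsilon$.

\subsection{Achievability by Covariance Modulation}

Let $Q$ be uniform on a finite list of simple profiles of size $n$. Repeat the list a whole number of times to obtain $Q_1,\dots,Q_r$. Draw independent vectors $\xi_l\sim\CN(0,\mathbf Q_l)$ in $\CC^{Mn}$ and a Haar unitary $V$ of size $r$. Alice transmits
\begin{equation}
\label{eq:cm}
[\xi_1,\dots,\xi_r]\,V,
\end{equation}
using $n$ channel uses for each column. The matrix $V$ carries the information, and the $\xi_l$ are private noise.

\begin{proposition}
\label{pr:cm}
For every fixed $H$, the output $Y$ of~\eqref{eq:cm} satisfies
\[
\lim_{r\to\infty}\tfrac1rI(V;Y)=\cI(H,\E Q)-\E\,\cI(H,Q).
\]
\end{proposition}
\begin{proof}
White noise is rotation invariant, so $Y=[y_1,\dots,y_r]V$ with $y_l$ Gaussian and independent of each other and of $V$. Thus $h(Y|V)=r\,\E\,\cI(H,Q)$. The columns of $Y$ are uncorrelated, with a common covariance $\Sigma$ such that $\log\det\Sigma=\cI(H,\E Q)$.

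The law of $\widetilde Y=\Sigma^{-1/2}Y$ is invariant under right rotations. For large $r$ we therefore have $\widetilde Y=(\widetilde Y\widetilde Y^H)^{1/2}\Omega$, where $\Omega$ is uniform among matrices with orthonormal rows and is independent of $\widetilde Y\widetilde Y^H$. This Gram matrix is a sum of $r$ independent terms and has mean $rI$. Hence
\[
\E\|\widetilde Y-\sqrt r\,\Omega\|_F^2\le r^{-1}\E\|\widetilde Y\widetilde Y^H-rI\|_F^2=O(1).
\]
The same holds for a standard Gaussian matrix with the same $\Omega$. So $\widetilde Y$ can be coupled to such a matrix with mean square error $O(1)$. Lemma~\ref{le:hwi} in Appendix~\ref{ap:cavity} now gives $h(Y)=r\log\det\Sigma-O(\sqrt r)$.
\end{proof}

Take $Q$ nearly optimal in~\eqref{eq:C}, with power below $P$, and put $a_k=\frac1n[F_k(\E Q)-\E F_k(Q)]$. By Proposition~\ref{pr:cm} and Corollary~\ref{co:gauss}, $I(V;Y_k)/(rnM)\to a_k$ in $L^1$ when $r\to\infty$ and then $M\to\infty$. For the first limit, the information is dominated by $r\cI(H_k,\E Q)$. This proves ergodic achievability.

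For outage, fix $\eta>0$ and put $R=M(a_B-a_E-2\eta)$ and $R'=M(a_E+\eta)$. We may assume $R>0$. For $M$ and then $r$ large, the event
\begin{equation}
\label{eq:good}
I(V;Y_B)>rn(R+R'),\qquad I(V;Y_E)<rnR'
\end{equation}
has probability greater than $1-\epsilon$. Draw a random wiretap code whose codewords consist of $n'$ independent Haar matrices, with message rate $R$ and randomization rate $R'$. Every codebook meets the power constraint, since the energy of~\eqref{eq:cm} does not depend on $V$.

For each channel pair in~\eqref{eq:good}, the mean error probability tends to zero as $n'\to\infty$. By the resolvability bound of~\cite{hayashi}, the mean leakage is at most
\[
s^{-1}\big(e^{-srnR'}\,\E e^{s\,i(V;Y_E)}\big)^{n'},\qquad 0<s\le1,
\]
where $i$ is the information density. Given $V$, the output is Gaussian with covariance at least $I$ and with a determinant that does not depend on $V$. Hence $|i|\le\|Y_E\|_F^2$. The moment is thus finite for small $s$, and the bound tends to zero for a suitable $s$.

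Average the error probability and the leakage, truncated at one, over the channel pairs in~\eqref{eq:good}. By bounded convergence and Markov's inequality, some sequence of codebooks makes $R$ $\epsilon$-achievable. This completes the proof of Theorem~\ref{th:main}.

\subsection{Optimality of Gaussian Signalling}

The next bound involves only scalar profiles $q$. It can be used to certify a Gaussian design against all codes.

\begin{proposition}
\label{pr:single}
For every $\lambda\ge0$ and every measurable $\mu:[0,1]\to[0,\lambda]$,
\begin{equation}
\label{eq:dual}
\Cb(P)\le\lambda P+\sup_q\Big[f(q)-\int(\lambda-\mu)q\Big]-\inf_q\Big[f(q)+\int\mu q\Big].
\end{equation}
In particular, if $t_B\ge t_E$ and $g_B\ge g_E$, then $\Cb$ is the concave envelope of $P\mapsto\sup\{f(q):\int q\le P\}$. In that case Gaussian signalling with time sharing is optimal, and AN is not needed.
\end{proposition}
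\begin{proof}
Let $Q$ have size $n$, and choose a basis in which Eve's minimizer is $\diag(e_i)$. As a function of $a_i$, the quantity $\log\det(I+Q\diag(a))$ equals $\log(1+a_iq_i)$ plus a constant, where $q_i\in[0,Q_{ii}]$ depends only on the other entries of $a$. For $i=1,\dots,n$ in turn, change $a_i$ from $t_Eg_E'(e_i)$ to $t_Bg_B'(e_i')$, where $e_i'$ minimizes $\Psi_B(q_i,\cdot)$. Summing the changes gives
\[
f(Q)\le\Psi_B(Q,\diag(e_i'))-F_E(Q)=\sum_i\big[F_B(q_i)-\Psi_E(q_i,e_i)\big]\le\sum_if(q_i),
\]
with $\sum_iq_i\le\Tr Q$. Exchanging the receivers gives $f(Q)\ge\sum_if(q_i')$ with $\sum_iq_i'\le\Tr Q$. Apply the first bound to $\E Q$ and the second to $Q$, and use $\lambda=(\lambda-\mu)+\mu$. This yields~\eqref{eq:dual}.

For scalar profiles, $F_k(q)=\inf_{s>0}\{\int\log(1+st_kq)+\sup_{e\ge0}[g_k(e)-se]\}$. The stated conditions therefore imply $f(q)\ge0$. With $\mu=0$, the infimum of~\eqref{eq:dual} over $\lambda$ is the concave envelope. The reverse inequality follows from Remark~\ref{re:AN} and concavity.
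\end{proof}

\section{Tolerable Number of Eavesdropper Antennas}
\label{sec:law}

Consider the LBI model with $R_B$ and $R_E$ equal to identity matrices. We keep \textbf{A.1}, assume $\rho=\alpha_E/\alpha_B>1$, and do not require $T_B$ and $T_E$ to commute. Suppose that $c_1I\preceq T_E\preceq c_2I$ with $c_1>0$. Suppose also that the eigenvalues of $T_E^{-1}T_B$ lie in $[\gamma_-,\gamma_+]$ and have a limiting distribution whose support contains both endpoints. Let $\gamma$ be its nondecreasing quantile function, and assume
\[
0<\gamma_-\le1,\qquad \kappa=\gamma_+/\gamma_->1 .
\]
So the two correlations are not proportional, and Eve's gain is at least Bob's in some direction. She may be arbitrarily stronger in every direction.

Let $\Cb_0$ be the function~\eqref{eq:C} for $t_E=1$, $t_B=\gamma$ and $g_k(e)=\alpha_k\log(1+e)$. The substitution $X'=T_E^{1/2}X$ produces these profiles and multiplies the power by a factor in $[c_1,c_2]$. Theorem~\ref{th:main} gives
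\begin{equation}
\label{eq:sand}
\Cb_0(c_1P)\le\liminf_{M\to\infty}\frac{C_\epsilon(P)}M\le\limsup_{M\to\infty}\frac{C_\epsilon(P)}M\le\Cb_0(c_2P),
\end{equation}
and the same holds for $C_{\rm erg}$. The high-power capacity per transmit antenna is thus exactly $\Cb_0(\infty)$. By concavity, $\Cb_0$ is positive at every $P>0$ unless it vanishes identically.

Put $p=1/(\rho-1)$, and let $\chi$ be the affine function with $\chi(1)=1$ and $\chi(\kappa)=\kappa^{-p}$. Define
\begin{equation}
\label{eq:K}
\cK(\kappa,\rho)=\max_{1\le\beta\le\kappa}\log\big(\beta\chi(\beta)^{\rho-1}\big)
=\log\frac{(\rho-1)^{\rho-1}(\kappa-\kappa^{-p})^{\rho}}{\rho^{\rho}(\kappa-1)^{\rho-1}(1-\kappa^{-p})}.
\end{equation}
For $\rho=2$ this is the logarithm of the Kantorovich constant $(1+\kappa)^2/(4\kappa)$. The choice $\beta=(1+\kappa)/2$ shows that, for every $\rho$,
\begin{equation}
\label{eq:Klow}
\cK(\kappa,\rho)\ge\log\frac{1+\kappa}{2\sqrt\kappa}>0 .
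\end{equation}

\begin{theorem}
\label{th:law}
(Antenna threshold and high-power capacity)
\begin{enumerate}
\item[(a)] If $N_E\ge\kappa N_B$, the deterministic equivalent of the ESR of Gaussian signalling with AN is zero for all signal and AN covariance matrices.
\item[(b)] We have $\Cb_0(\infty)\le\alpha_B\cK(\kappa,\rho)$. For $2\kappa\alpha_E\le\omega\le\frac12$,
\[
\frac{\Cb_0(\infty)}{\alpha_B}\ge\cK(\kappa,\rho)-\log\frac{\kappa}{\kappa_\omega}-\frac{4\kappa}{\omega}\,\frac{\alpha_E^2}{\alpha_B},\qquad
\kappa_\omega=\frac{\int_{1-\omega}^1\gamma(x)\,dx}{\int_0^\omega\gamma(x)\,dx}.
\]
Hence $\Cb_0(\infty)/\alpha_B-\cK(\kappa,\rho)\to0$ as $\alpha_E^2/\alpha_B\to0$.
\item[(c)] There is $c_0>0$, depending only on the function $\gamma/\gamma_-$, such that $\Cb_0(P)>0$ for all $P>0$ if $\alpha_E\le c_0\sqrt{\alpha_B}$. If $\alpha_E\ge\max\{9\kappa\alpha_B,\,4\kappa\sqrt{\alpha_B}\}$, then $\Cb_0$ vanishes identically.
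\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{ap:law}.
\end{proof}

\begin{remark}
For $N_B\le M$, Eve needs order $\sqrt{MN_B}$ antennas to reduce the secrecy capacity to $o(M)$, whereas $\kappa N_B$ antennas defeat Gaussian signalling with AN. For example, let $\kappa=10$ and $10N_B\le N_E\ll\sqrt{MN_B}$. The optimized ESR formula of~\cite{zs} is then zero, while the high-power capacity exceeds $0.55N_B$ nats.

The reason is easiest to see for large $\rho$. Alice alternates, in the secret time basis $V$, between two groups of spatial directions. She sets their powers so that Eve receives the same energy from both. Bob receives different energies and so learns about $V$. Eve learns only from the fluctuations of her channel matrix, which give her order $N_E^2/M$ nats per channel use.
\end{remark}

\section{Conclusion and Future Works}
\label{sec:con}

We determined the first-order secrecy capacity of IRS-aided MIMO channels with statistical CSI, without ordering the receivers. Covariance modulation attains it. Gaussian signalling is optimal when Bob dominates in the sense of Proposition~\ref{pr:single}. Otherwise it can lose the entire capacity, even with AN.

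Several questions remain open. We do not know whether scalar profiles with time sharing always suffice in~\eqref{eq:C}. For non-commuting transmit correlations at finite power, we have only bounds such as~\eqref{eq:sand}. The shape of the optimal SOP within $o(M)$ of the threshold, and the case of several non-colluding eavesdroppers, are also not settled here.

\appendices

\section{The Proof of Lemma~\ref{le:F}}
\label{ap:F}

Let $b$ vanish beyond $\alpha$. For a bounded measurable family $\Sigma_y\succeq I$, put $S=\int_0^\alpha b(y)\Sigma_y^{-1}dy$ and
\[
\mathcal P(\Sigma)=\int\log\det(I+tQS)+\int_0^\alpha\big(\log\det\Sigma_y+\Tr\Sigma_y^{-1}-n\big)\,dy .
\]
Take $\Sigma_y=I+b(y)\Gamma$, so that $\mathcal P(\Sigma)=\Psi(Q,\Gamma)$. Given another family $\Sigma^*$, let $\Lambda_y=\log(\Sigma_y^{1/2}(\Sigma_y^*)^{-1}\Sigma_y^{1/2})$. Join $\Sigma$ to $\Sigma^*$ by the path whose inverses are $\Sigma_y^{-1/2}e^{\tau\Lambda_y}\Sigma_y^{-1/2}$, $0\le\tau\le1$.

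By the Cauchy--Binet formula, $\det(I+tQS)$ is a nonnegative mixture of exponentials in $\tau$, so its logarithm is convex. The other terms of $\mathcal P$ are linear or convex in $\tau$. The derivative at $\tau=0$ is $\int_0^\alpha\Tr\Lambda_y(\Delta_y-I)\,dy$. Also $\|\Lambda_y\|_F^2\le\Tr(e^{\Lambda_y}+e^{-\Lambda_y})\le\Tr(\Sigma_y+\Sigma_y^*)$. Therefore
\begin{equation}
\label{eq:gap}
\Psi(Q,\Gamma)-\mathcal P(\Sigma^*)\le\int_0^\alpha\big[\Tr(\Sigma_y+\Sigma_y^*)\big]^{1/2}\|\Delta_y-I\|_F\,dy .
\end{equation}

The map $\Phi(Q,\cdot)$ is continuous with values in $\{0\preceq\Gamma\preceq\int tQ\}$, so it has a fixed point by Brouwer's theorem. At a fixed point $\Delta_y=I$, and~\eqref{eq:gap} gives $\Psi(Q,\Gamma)=\min\mathcal P=F(Q)$. A direct sum of fixed points is a fixed point, which gives additivity. Concavity of $g$ gives $F\ge0$, and the choice $\Gamma=\int tQ$ gives the upper bound. This proves (a). Part (b) is~\eqref{eq:gap} with $\Sigma^*$ taken from a fixed point.

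For (c), use $F=\min\mathcal P$ and $S\preceq\|b\|_1I$. The first two bounds follow because $\log\det(I+A)$ is $1$-Lipschitz in trace norm on $A\succeq0$. For the third, if $t\ge t'$ then
\[
\log\det(I+tA)-\log\det(I+t'A)\le\log\det(I+(t-t')A)\le\big[n(t-t')\Tr A\big]^{1/2},
\]
and we apply the Cauchy--Schwarz inequality. \hfill$\square$

\section{The Proof of Theorem~\ref{th:cavity}}
\label{ap:cavity}

We transfer the rows of the input from Eve to Bob a few at a time. Each transfer involves a bounded number of new observations, and we show that these are almost Gaussian given the rest.

\subsection{Gaussian Approximation from Rotational Symmetry}

\begin{lemma}
\label{le:hwi}
Let $\xi\in\CC^d$ have noise floor $\theta$ and finite $\Sigma=\E\xi\xi^H$. If $\E\|\Sigma^{-1/2}\xi-z\|^2\le w$ for some coupling with a standard Gaussian $z$, then
\[
0\le\log\det\Sigma-h(\xi)\le2\sqrt{w\Tr\Sigma/\theta}.
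\]
\end{lemma}
\begin{proof}
The middle term is the relative entropy of $v=\sqrt2\,\Sigma^{-1/2}\xi\in\mathbb R^{2d}$ with respect to $\mathcal N(0,I_{2d})$. The HWI inequality~\cite{ov} bounds it by the product of the quadratic Wasserstein distance and the square root of the relative Fisher information. The distance is at most $\sqrt{2w}$. Since $\E\|v\|^2=2d$, the relative Fisher information is the Fisher information of $v$ minus $2d$. The Fisher information of $v$ is at most that of its Gaussian summand, which is $2\Tr\Sigma/\theta$.
\end{proof}

\begin{lemma}
\label{le:rot}
Let the $d\times2$ matrix $[\xi,\xi']$ be square integrable with noise floor $\theta$, and let its law be invariant under right multiplication by $\mathrm U(2)$. Put $\Sigma=\E\xi\xi^H$ and $\Sigma'=\E[\xi'\xi'^H|\xi]$. Then
\[
\log\det\Sigma-h(\xi)\le2\big[\theta^{-1}\Tr\Sigma\,\big(\log\det\Sigma-\E\log\det\Sigma'\big)\big]^{1/2}.
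\]
\end{lemma}
\begin{proof}
Put $u=\Sigma^{-1/2}\xi$, $u'=\Sigma^{-1/2}\xi'$ and $A(u)=\E[u'u'^H|u]$. Then $A\succ0$ and $\E A=I$. Given $u$, the vector $u'$ is circularly symmetric.

Fix $0<a<1$ and $s=\sqrt{1-a^2}$. Draw $u_i'$ from the law of $u'$ given $u=u_i$, and set $u_{i+1}=au_i+su_i'$. By invariance, this Markov chain preserves the law of $u$. For its two-sided stationary version,
\[
u_0=s\sum_{i\ge1}a^{i-1}u'_{-i}.\qquad\text{Define}\qquad z_a=s\sum_{i\ge1}a^{i-1}A(u_{-i})^{-1/2}u'_{-i}.
\]
Both are sums of martingale differences. Using $(\sqrt x-1)^2\le x-1-\log x$, we obtain
\[
\E\|u_0-z_a\|^2=\E\|A^{1/2}-I\|_F^2\le-\E\log\det A .
\]
The vectors $A(u_i)^{-1/2}u_i'$ are identically distributed, conditionally circular, and have conditional covariance $I$. As $a\uparrow1$, their weights tend to zero uniformly while the squared weights sum to one. The Lindeberg condition therefore holds, and $z_a$ converges in law to a standard Gaussian by the martingale central limit theorem~\cite{hh}. A subsequential limit of $(u_0,z_a)$ is a coupling as in Lemma~\ref{le:hwi}, with $w=-\E\log\det A$.
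\end{proof}

\subsection{The Interpolation}

Decrease $\theta$ if necessary so that $2\theta b_{k,i}\le1$. Fix integers $\nu\ge J+1$ and $r\ge1$, and put $D=J'(\nu+1)+J+1$. Constants $c$ and $O(\cdot)$ below do not depend on $\nu,r,m,n$. We write $o(n)$ for a quantity whose ratio to $n$ vanishes when $n\to\infty$ and then $m\to\infty$, with $\nu$ and $r$ fixed. All estimates are uniform in the input and in the indices $\ell,s$ introduced below.

\emph{Unit $l$} is the tuple $(x_{l,1},\dots,x_{l,J})$. A \emph{mixture} of receiver $k$, over a given set of units and at \emph{level} $\lambda$, is
\[
u=(J\lambda)^{-1/2}\sum_{l,j}\sqrt{t_{k,j}}\,g_{l,j}\,x_{l,j}.
\]
An \emph{ordinary observation} of class $i$ is $\sqrt{b_{k,i}}\,u+z$, and a \emph{pin} is $u+\sqrt\theta z$. Each uses fresh standard Gaussian coefficients $g_{l,j}$ and noise $z$.

Put $m'=m-r$ and call the last $r$ units spare. For $1\le\ell<m'$ and $0\le s\le r$, the \emph{hybrid} $(\ell,s)$ consists of the following observations:
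\begin{itemize}
\item for Bob, $\ell$ ordinary observations per class and $sD+J$ pins, over units $1,\dots,\ell$ at level $\ell$;
\item for Eve, $m'-\ell$ ordinary observations per class and $sD+J$ pins, over units $\ell+1,\dots,m'$ at level $m'-\ell$;
\item the first $s$ spare units themselves.
\end{itemize}
Let $\cH_{\ell,s}$ be their joint entropy given $W$ and all coefficients.

Put $\ell_0=\lceil\sqrt m\rceil$. At $\ell=m'-\ell_0$, the matrix of Bob's ordinary observations, padded with zeros, can be coupled to $H_B$ with mean squared Frobenius distance $o(m)$. There are $o(m)$ other observed vectors. Each has energy $O(n)$ and its own noise of variance at least $\min(1,\theta)$, so it contributes $O(n)$ to the entropy. The same applies to Eve at $\ell=\ell_0$. Lemma~\ref{le:lip}(a) gives
\begin{equation}
\label{eq:ends}
\cH_{m'-\ell_0,s}-\cH_{\ell_0,s}=n\big[\E\hh_W(H_B)-\E\hh_W(H_E)\big]+m\,o(n).
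\end{equation}

Fix $\ell_0\le\ell<m'-\ell_0$, write $x_j=x_{\ell+1,j}$, and put $\ell_B=\ell$ and $\ell_E=m'-\ell-1$. In the \emph{base system}, neither receiver uses unit $\ell+1$. Receiver $k$ has $\ell_k$ ordinary observations per class and $sD+J$ pins over its other $\ell_k$ units, at level $\ell_k+1$. The first $s$ spare units are again observed. Remove $\nu$ ordinary observations per class and $J$ pins from each receiver. Let $\cO_s$ consist of the remaining observations and their coefficients.

The \emph{probe} $\xi$ consists of $x_1,\dots,x_J$ and $D$ fresh base-system pins for each receiver. Each of these vectors can be multiplied by its own phase without changing the conditional law given $(\cO_s,W)$. Hence $\Omega_s=\E[\xi\xi^H|\cO_s,W]$ is block diagonal. Its blocks are
\[
K_j=\E[x_jx_j^H|\cO_s,W]\qquad\text{and}\qquad\Gamma_k+\theta I,
\]
where $\Gamma_k$ is the conditional second moment of a fresh mixture of receiver $k$. By invariance, all rows of a class have the same energy. So $\E\Tr K_j$ and $\E\Tr\Gamma_k$ are $O(n)$, and $\E\Tr\Omega_s=O(Dn)$.

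With $g$ denoting the coefficients of the probe, put
\[
\varepsilon_s=\E\log\det\Omega_s-h(\xi\,|\,\cO_s,W,g).
\]
This is the expected relative entropy of the conditional law of $\xi$ with respect to $\CN(0,\Omega_s)$.

We pass from $\cO_s$ to $\cO_{s+1}$ by adding a second probe, built on the next spare unit, together with its coefficients. Given $(\cO_s,W)$, the two probes satisfy the hypotheses of Lemma~\ref{le:rot}. Indeed, their two units, their coefficients and their noises can all be rotated by the same element of $\mathrm U(2)$. Revealing the coefficients of the second probe can only lower the expected log-determinant, by Jensen's inequality. Conditioning on $g$ lowers the entropy of $\xi$ by at most $I(g;\xi|X)\le2DM\log(1+cnM)=o(n)$. Therefore
\[
\varepsilon_s\le c\big[Dn\,\E(\log\det\Omega_s-\log\det\Omega_{s+1})\big]^{1/2}+o(n).
\]
These differences sum to at most $\E\log\det(\Omega_0/\theta)=O(Dn)$. Thus
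\begin{equation}
\label{eq:eps}
\frac1r\sum_{s=0}^{r-1}\varepsilon_s\le\frac{cDn}{\sqrt r}+o(n).
\end{equation}

We shall use the following \emph{Gaussian rule}, which is the data processing inequality for relative entropy. Consider observations that are linear combinations of the vectors in $\xi$ and of fresh noise, with known scalar weights independent of everything else. Their entropy given $\cO_s$, $W$, $g$ and the weights is within $\varepsilon_s$ of the value computed with $\xi\sim\CN(0,\Omega_s)$. An ordinary observation with gain $b\le2b_{k,i}$ is of this form, being $\sqrt b$ times a pin plus $\sqrt{1-b\theta}\,z$. In the Gaussian computation, the $x_j$ and all the mixtures are independent, with covariances $K_j$ and $\Gamma_k$.

\subsection{The Evaluation of One Step}

The hybrid $(\ell+1,s)$ arises from the base system by \emph{attaching} unit $\ell+1$ to Bob and \emph{rescaling} Eve. The hybrid $(\ell,s)$ arises by attaching the unit to Eve and rescaling Bob. We evaluate these two operations for one receiver $k$, and omit that index from $\Gamma$, $b_i$ and $t_j$. Put
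\[
\Sigma_i=I+b_i\Gamma,\qquad S=\frac1J\sum_ib_i\Sigma_i^{-1}=g_k'(\Gamma).
\]

\subsubsection{Attaching}
The unit enters all observations of the receiver, and one ordinary observation per class is added. Within a class, the coefficients of the new unit form an $(\ell_k+1)\times J$ Gaussian matrix $G$. Rotate the observations of that class so that $G$ becomes $(G^HG)^{1/2}$ followed by zero rows. Do the same for the pins. These rotations preserve the entropy, and they leave the other coefficients and the noises standard Gaussian and independent of $G$.

The rotated system consists of a copy of $\cO_s$ and of observations covered by the Gaussian rule. The matrix $(G^HG/(\ell_k+1))^{1/2}$ tends in mean square to $I_J$ for each class, and to zero for the pins. By Lemma~\ref{le:lip}(a), replacing these matrices by their limits changes the Gaussian value by $o(n)$. The new unit then appears only in the observations
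\begin{equation}
\label{eq:star}
y_{ij}=\sqrt{b_it_j/J}\;x_j+w_{ij},\qquad i\le J',\ j\le J,
\end{equation}
where the $w_{ij}\sim\CN(0,\Sigma_i)$ are independent. By the determinant lemma, attaching raises the entropy by
\begin{equation}
\label{eq:att}
\E\Big[\sum_j\log\det(I+t_jK_jS)+\sum_i\log\det\Sigma_i\Big]+O(\varepsilon_s)+o(n).
\end{equation}

\subsubsection{Rescaling}
The level drops from $\ell_k+1$ to $\ell_k$, so all gains of the receiver are multiplied by $1+1/\ell_k$. The effect on the pins is $o(n)$ by Lemma~\ref{le:lip}(a). By Lemma~\ref{le:lip}(b), the entropy is concave in the gains of the ordinary observations. It is also symmetric in the gains within each class.

Let $\phi(a)$ be the entropy when all these gains are multiplied by $1+a$. Let $\phi_\pm$ be the entropy when $\nu$ gains per class are multiplied by $1\pm1/\nu$ and the rest are unchanged. Averaging over permutations gives $\phi_\pm\le\phi(\pm1/\ell_k)$. Hence
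\[
\phi_+-\phi(0)\le\phi(1/\ell_k)-\phi(0)\le\phi(0)-\phi(-1/\ell_k)\le\phi(0)-\phi_- .
\]
The Gaussian rule applies to $\phi_\pm$ and $\phi(0)$. The terms of the other receiver, to which the unit is attached, are independent in the Gaussian computation and cancel. The Gaussian value of $\phi_\pm-\phi(0)$ is $\nu\sum_i\E\log\det(I\pm\nu^{-1}(I-\Sigma_i^{-1}))$. Since $\sum_i(I-\Sigma_i^{-1})=J\Gamma S$, rescaling raises the entropy by
\begin{equation}
\label{eq:res}
J\,\E\Tr\Gamma S+O(\varepsilon_s+n/\nu)+o(n).
\end{equation}

Combining~\eqref{eq:att} and~\eqref{eq:res} for the two receivers, we obtain
\begin{equation}
\label{eq:inc}
\cH_{\ell+1,s}-\cH_{\ell,s}=J\,\E\big[\Psi_B(K,\Gamma_B)-\Psi_E(K,\Gamma_E)\big]+O(\varepsilon_s+n/\nu)+o(n).
\end{equation}

\subsection{The Fixed-Point Equation}

It remains to show that $\Gamma$ nearly minimizes $\Psi_k(K,\cdot)$. Attach the unit to receiver $k$. For a class $i$ and $\beta\in\{0,\frac12,1\}$, add the observation
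\[
y_\beta=\sqrt{b_i}\Big(\sqrt{1-\beta}\;u+\sqrt{\beta/J}\sum_j\sqrt{t_j}\,x_j\Big)+z,
\]
where $u$ is a fresh base-system mixture. This observation combines the $\ell_k+1$ rows of input class $j$ with weights $\sqrt{b_it_j/J}\,v_j$, where $\|v_j\|\to1$ in mean square.

The input and the coefficients of the other observations are invariant under $\mathrm U(\ell_k+1)^J$ acting on these units. We may therefore replace $v_j$ by $\|v_j\|$ times the first basis vector without changing the entropy. By Lemma~\ref{le:lip}(a), replacing $\|v_j\|$ by one then costs $o(n)$. So the conditional entropies of $y_0$, $y_{1/2}$ and $y_1$, given the rest of the system, agree up to $o(n)$.

In the Gaussian model~\eqref{eq:star}, the $x_j$ are conditionally independent with covariances $(K_j^{-1}+t_jS)^{-1}$. Thus $y_\beta$ has conditional covariance $I+b_i[(1-\beta)\Gamma+\beta\Phi]$, where $\Phi=\Phi_k(K,\Gamma)$. With $\Delta_i=\Sigma_i^{-1/2}(I+b_i\Phi)\Sigma_i^{-1/2}$, the Gaussian rule gives
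\[
\E\Big[\log\det\frac{I+\Delta_i}2-\frac12\log\det\Delta_i\Big]\le c\,\varepsilon_s+o(n).
\]
If $b_i=0$, then $\Delta_i=I$. Otherwise $\Phi\preceq S^{-1}\preceq J\Sigma_i/b_i$, so $\Delta_i\preceq(J+1)I$. The inequality $\log\frac{1+x}{2\sqrt x}\ge\frac{(x-1)^2}{2(x+1)^2}$ then yields $\E\|\Delta_i-I\|_F^2\le c\,\varepsilon_s+o(n)$. By Lemma~\ref{le:F}(b) and the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:fix}
0\le\E[\Psi_k(K,\Gamma_k)-F_k(K)]\le c\sqrt{n\varepsilon_s}+o(n).
\end{equation}

Insert~\eqref{eq:fix} into~\eqref{eq:inc}, sum over $\ell$, and average over $0\le s<r$. Let $\cO$ consist of a uniformly chosen pair $(\ell,s)$ and the corresponding $\cO_s$, and take $l=\ell+1$. There are $m-o(m)$ values of $\ell$, and $\E|f(K)|=O(n)$. By~\eqref{eq:ends} and~\eqref{eq:eps}, the error in Theorem~\ref{th:cavity}, divided by $M$, is at most
\[
c\Big[\frac1\nu+\frac D{\sqrt r}+\Big(\frac D{\sqrt r}\Big)^{1/2}\Big]+\frac{o(n)}n .
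\]
Choose $\nu$, then $r$, then $m$ and then $n$ large. \hfill$\square$

\section{The Proof of Theorem~\ref{th:law}}
\label{ap:law}

\subsection{Gaussian Signalling with AN}

For an $M\times M$ input covariance $A$, the deterministic equivalent of receiver $k$ in~\cite{hachem,zs} has gradient $(A+(s_kT_k)^{-1})^{-1}$. Here $s_k$ is the positive solution of
\[
s+\frac1M\Tr\big[sT_kA(I+sT_kA)^{-1}\big]=\frac{N_k}M .
\]
The left side increases with $s$. At $s=s_E/\gamma_+$ we have $s\ge s_E/\kappa$ and $sT_B\succeq s_ET_E/\kappa$. Since $x/(1+x)$ is increasing and concave, Bob's left side is then at least $N_E/(\kappa M)\ge N_B/M$. Hence $s_B\le s_E/\gamma_+$ and $s_BT_B\preceq s_ET_E$. Bob's deterministic equivalent minus Eve's is therefore nonincreasing in $A$. The ESR formula is the positive part of its increment from the AN covariance to the total covariance. This proves (a).

\subsection{The Upper Bound in (b)}

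Replacing $\gamma$ by $\gamma/\gamma_-$ improves Bob's channel, so by Theorem~\ref{th:main} it cannot lower $\Cb_0$. For upper bounds we may thus assume $1\le\gamma\le\kappa$.

Take $T_E=I$, $T_B=\diag(\gamma(l/M))$ and a simple profile $Q$. Form $H_\tau$ by keeping each row of $H_B$ with probability $\tau$ and each row of an independent $H_E$ with probability $1-\tau$. Let $E_{ll}$ be the $n\times n$ diagonal blocks of $E=(\mathbf Q^{-1}+H_\tau^HH_\tau\otimes I_n)^{-1}$, and put
\[
A_E=I+\frac1M\sum_lE_{ll},\qquad A_B=I+\frac1M\sum_l\gamma(l/M)E_{ll},\qquad A_\chi=I+\frac1M\sum_l\chi(\gamma(l/M))E_{ll}.
\]

The derivative of $\E\cI(H_\tau,Q)$ in $\tau$ is the sum of the expected increments due to Bob's rows, minus that for Eve's rows. A row $v$ has increment $\log\det(I+(v\otimes I_n)E(v\otimes I_n)^H)$, with $E$ computed without that row. The matrix $E\preceq\mathbf Q$ is bounded, and one row changes it by rank at most $n$. By the variance formula for Gaussian quadratic forms, the expected increment for receiver $k$ is $\E\log\det A_k+O(M^{-1/2})$. Corollary~\ref{co:gauss} gives
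\begin{equation}
\label{eq:rows}
f(Q)=\alpha_B\int_0^1\E\big[\log\det A_B-\rho\log\det A_E\big]d\tau+o(1).
\end{equation}

We now use the chord method for reverse Jensen inequalities~\cite{mp}. The eigenvalues $\beta_i$ of $A_E^{-1}A_B$ lie in $[1,\kappa]$, and those of $A_E^{-1}A_\chi$ are $\chi(\beta_i)$. Since $\chi$ is a chord of the convex function $\beta^{-p}$,
\[
\log\det A_B-\rho\log\det A_E+(\rho-1)\log\det A_\chi=\sum_i\log\big(\beta_i\chi(\beta_i)^{\rho-1}\big)\in[0,n\cK].
\]
The matrix $E$ is operator concave in $\mathbf Q$ and $\chi>0$ on $[1,\kappa]$, so $\log\det A_\chi$ is concave in $Q$. Let $Q$ be random with finitely many simple values. In~\eqref{eq:rows}, use the upper bound $n\cK$ for $\E Q$ and the lower bound $0$ for $Q$. Jensen's inequality gives $f(\E Q)-\E f(Q)\le n\alpha_B\cK$.

\subsection{The Lower Bound in (b) and Positivity in (c)}

Let $q$ be a scalar profile with $a=\int tq>0$ and $tq\le\zeta a$, where $\zeta\alpha<1$. Let $e$ be its fixed point and $s=\alpha/(1+e)$. Since $\log(1+x)\ge x/(1+x)$, we have $F(q)\ge g(e)$. Also $e\ge a/(1+s\zeta a)$ and $se\le\alpha$, so $e\ge(1-\zeta\alpha)a$. Together with Lemma~\ref{le:F}(a), this gives
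\begin{equation}
\label{eq:hard}
\alpha\log(1-\zeta\alpha)\le F(q)-\alpha\log(1+a)\le0 .
\end{equation}

Let $\beta^*$ attain the maximum in~\eqref{eq:K}. Let the random pair $(w,\beta)$ take the values $(1,1)$ and $(\kappa^p,\kappa)$, with probabilities such that $\E[w\beta]=\beta^*\E w$. Both values satisfy $w\chi(\beta)=1$ and $\beta w^{1-\rho}=1$. Hence $\E w=1/\chi(\beta^*)$, and
\[
\log\E[w\beta]-\E\log(w\beta)-\rho\big(\log\E w-\E\log w\big)=\cK .
\]
Replacing the second value of $\beta$ by $\kappa_\omega\le\kappa$ lowers the left side by at most $\log(\kappa/\kappa_\omega)$.

Let $Q$ be $zw$ times the indicator of $[0,\omega]$ in the first case, and of $[1-\omega,1]$ in the second. Apply the lower bound in~\eqref{eq:hard}, with $\zeta=\kappa/\omega$, to $F_B(\E Q)$ and $F_E(Q)$. Apply the upper bound to the other two terms, and let $z\to\infty$. Since $\log(1-x)\ge-2x$ for $0\le x\le\frac12$,
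\[
\Cb_0(\infty)\ge\alpha_B\big[\cK-\log(\kappa/\kappa_\omega)\big]-2\kappa(\alpha_B^2+\alpha_E^2)/\omega .
\]
This implies the stated bound. The limit in (b) follows because $\kappa_\omega\to\kappa$ as $\omega\to0$, and $\alpha_E<\alpha_E^2/\alpha_B$. Combining this with~\eqref{eq:Klow} and the concavity of $\Cb_0$ proves the first claim in (c).

\subsection{Zero Capacity in (c)}

Assume again $1\le\gamma\le\kappa$. By~\eqref{eq:C}, it suffices to show that $f$ is convex on simple profiles of every size. Fix a simple $Q$ and a Hermitian step direction $\dot Q$. Double primes denote second derivatives in this direction.

\subsubsection{The Hessians}
In the variable $N=S^{-1}$, the function $\Psi_k$ equals, up to a constant,
\[
\int\log\det(N+t_kQ)-(1-\alpha_k)\log\det N+\Tr\Xi N^{-1},
\]
with $\Xi=I$. This form is preserved by a simultaneous congruence of $Q$, $N$ and $\Xi$. Choose the congruence that makes Bob's minimizer the identity. Then $\Xi\succ0$, and we write $N$ for Eve's minimizer. In this subsection put $R=(I+\gamma Q)^{-1}$ and $Y=I-R$. The stationarity equations are
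\begin{equation}
\label{eq:stat}
\alpha_BI=\Xi+\int Y,\qquad \alpha_EN=\Xi+\int(Q^{-1}+N^{-1})^{-1}.
\end{equation}

For Hermitian $\Lambda$, define
\[
\cD=\Tr\Xi\Lambda^2+\int\Tr R\Lambda Y\Lambda,\qquad\text{and note that}\qquad
\Tr R\Lambda Y\Lambda=\Tr RY\Lambda^2+\tfrac12\|Y\Lambda-\Lambda Y\|_F^2 .
\]
By~\eqref{eq:stat}, $\cD$ is the Hessian of Bob's function in the minimization variable. It is positive definite, and the same computation applies to Eve. Critical points are fixed points, so the implicit function theorem and Lemma~\ref{le:F}(a) show that the minimizers vary smoothly. Thus $F_k''$ is the minimum of the joint Hessian over the direction $\Lambda$ of the minimizer. Taking the direction zero for Eve, we get
\[
-F_B''=\max_\Lambda\Big\{\int\big[\Tr(\gamma R\dot Q)^2+2\Tr A\Lambda\big]-\cD\Big\},\qquad
-F_E''\ge\int\Tr\big((N+Q)^{-1}\dot Q\big)^2,
\]
where $A=\gamma R\dot QR$.

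\subsubsection{Bounds on $N$}
The variational formula for the parallel sum gives
\[
(Q^{-1}+N^{-1})^{-1}\preceq RQR+YNY\preceq RY+YNY .
\]
With~\eqref{eq:stat}, this first yields $\alpha_E\|N\|\le\alpha_B\max(1,\|N\|)$. So $\|N\|\le1/\rho\le1/(9\kappa)$. It also yields
\[
\alpha_E\Tr N\Lambda^2\le\Tr\Xi\Lambda^2+\int\big[\Tr RY\Lambda^2+\|N^{1/2}Y\Lambda\|_F^2\big]\le\cD+2\alpha_B\Tr N\Lambda^2 .
\]
The last step uses $\|N^{1/2}Y\Lambda\|_F^2\le2\|N^{1/2}\Lambda Y\|_F^2+2\|N\|\,\|Y\Lambda-\Lambda Y\|_F^2$ and $\int Y^2\preceq\alpha_BI$. Hence
\begin{equation}
\label{eq:N}
\Tr N\Lambda^2\le2\cD/\alpha_E .
\end{equation}

\subsubsection{Comparison}
Put $\widetilde N=\gamma N(I-\gamma N)^{-1}$ and $\Omega=Y+\widetilde N$. Then $\widetilde N\preceq\frac98\kappa N$ and $\|\widetilde N\|\le\delta:=\frac{9\kappa}{8\rho}\le\frac18$. The Woodbury identity gives $(N+Q)^{-1}=\gamma(R+R\Omega^{-1}R)$. Therefore
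\[
\mathcal G:=\Tr\big((N+Q)^{-1}\dot Q\big)^2-\Tr(\gamma R\dot Q)^2
=2\|\Omega^{-1/2}AR^{-1/2}\|_F^2+\|\Omega^{-1/2}A\Omega^{-1/2}\|_F^2 .
\]
Write $\Lambda=Y\Lambda+R\Lambda$ and pair the two parts with these two squares:
\begin{align*}
2\Tr A\Lambda-\mathcal G&\le\tfrac12\|R^{1/2}Y\Lambda\Omega^{1/2}\|_F^2+\|\Omega^{1/2}R\Lambda\Omega^{1/2}\|_F^2\\
&=\Tr\big[\big(RY(I-\tfrac12Y)+R\widetilde NR\big)\Lambda(Y+\widetilde N)\Lambda\big]\\
&\le(\tfrac12+2\delta)\Tr R\Lambda Y\Lambda+\delta\Tr\widetilde N\Lambda^2 .
\end{align*}
Here we used that $RY(I-\frac12Y)$ is at most both $\frac12R$ and $RY$, and that $R\widetilde NR\preceq\delta R$. Integrating and applying~\eqref{eq:N}, we find
\[
\int\big(2\Tr A\Lambda-\mathcal G\big)\le\Big(\frac34+\frac{81\kappa^2\alpha_B}{32\alpha_E^2}\Big)\cD\le\cD,
\]
because $\alpha_E^2\ge16\kappa^2\alpha_B$. This holds for every $\Lambda$, so $-F_B''\le-F_E''$ and $f$ is convex. \hfill$\square$

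\end{document}
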